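\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sf}{\mathcal{S}}

\title{\bf Chains and one-dimensional Gibbs measures\\ through half-line kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fern\'andez and Maillard constructed two maps, from the transition probabilities of a chain with complete
connections to a one-dimensional Gibbsian specification and back, which preserve consistent measures and
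invert each other. We give a short proof of this correspondence. Both maps solve the same equation, which
says that the chain started from a frozen past is a Gibbs measure on the half-line. A non-null chain
determines the specification in this equation, and a specification with half-line uniqueness determines the
chain. The alphabet is finite, a grammar is allowed, and translation invariance is needed in one clause only.
Some clauses of the original statements are false as printed. We correct them and give counterexamples to the
uncorrected versions.
\end{abstract}

\section{Introduction}

A random sequence indexed by $\Z$ can be described by the law of each letter given the earlier ones, or by
the law of each finite block given its exterior. The first description leads to chains with complete
connections ($g$-measures) and the second to Gibbs measures. For stationary Markov systems with positive
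transitions the two are equivalent (Georgii, 1988). If the dependence is only assumed continuous, neither
class contains the other (Fern\'andez, Gallo and Maillard, 2011; Bissacot et al., 2018).

Fern\'andez and Maillard (2004), cited below as FM, gave general conditions for passing from one description
to the other. They encode a chain by a \emph{left interval-specification} (LIS). They define a map $b$ on LIS
with a \emph{good future} and a map $c$ on specifications with a \emph{hereditary uniqueness} property. Their
main result is that these maps preserve consistent measures and are mutually inverse, in particular for
exponential continuity rates. The proof treats each map and each composition separately. It uses two-sided
product estimates, a uniqueness criterion in terms of spreads, and a quoted theorem on global specifications.
The exponential case also needs an induction based on the reconstruction of specifications from single sites.

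The proof given here needs none of these tools. We extend a LIS to kernels $P_l$ on the half-lines
$[l,\infty)$ and study the single relation
\begin{equation}\label{pair}
P_l\,\gamma_\Lambda=P_l\qquad\text{for all } l\in\Z \text{ and all finite }\Lambda\subset[l,\infty).
\end{equation}
For a non-null LIS $f$ it is equivalent to $\gamma=b(f)$, and under half-line uniqueness it is equivalent to
$f=c(\gamma)$. The two inversion formulas are then immediate, and the preservation of measures takes one line
in each direction. The same relation displays the approximants of $b(f)$ as averages of $\gamma$, which gives
the continuity rates. Besides elementary measure theory, we use only Kolmogorov's extension theorem and weak
compactness.

Several ingredients are known. On the lattice $\Z^-$, where $[l,0]$ is finite, Fern\'andez and Maillard (2007)
obtained a full correspondence from the identity $f_{[l,0]}=\gamma_{[l,0]}$. Relation \eqref{pair} is its
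infinite-volume form, and our proof of \eqref{incl} is their computation. For stationary systems without
grammar, Berghout, Fern\'andez and Verbitskiy (2019) characterized the $g$-measures that are Gibbs by the
uniform convergence of the products \eqref{Wn}. In the other direction, and again without grammar, Hulse
(2025, Proposition 4.1) showed that Gibbs measures and chains coincide whenever the limit defining $c$ exists
and is continuous. His proof, like the proof of $b\circ c=\mathrm{Id}$ in FM, contains a finite-volume version
of the average \eqref{avg}. Half-line kernels are part of the global specifications of Fern\'andez and Pfister
(1997), and the description of specifications by ratios is classical (see Barbieri et al., 2021). Our
contribution is to derive the whole correspondence from \eqref{pair}, in the general setting of FM.

We construct $b$ and $c$ (Theorems \ref{thb} and \ref{thc}), compare continuity rates (Theorem \ref{thr}) and
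prove the inversion (Theorem \ref{thi}). The wording of FM cannot be kept literally, because some of its
clauses are false. Remark \ref{diff} lists the changes and Appendix \ref{appB} gives counterexamples. Appendix
\ref{appA} supplies a uniqueness statement that FM use without proof. Theorem numbers and comments on FM refer
to its arXiv version. We do not treat its side results on uniqueness criteria, pointwise rates and
reconstruction, none of which is needed here.

\section{Notation and preliminary definitions}

Let $\A$ be a finite alphabet and $\Omega\subset\A^\Z$ a nonempty compact set of admissible configurations.
The letters $\omega,\sigma,\xi,\eta$ denote points of $\Omega$. We write $\F$ for the Borel $\sigma$-algebra
and $\F_V$ for the one generated by the coordinates in $V$. A function is \emph{local} if it depends on
finitely many coordinates. Let $\Sf$ be the family of nonempty finite subsets of $\Z$, and put
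$l_\Lambda=\min\Lambda$ and $m_\Lambda=\max\Lambda$. A word $x\in\A^\Lambda$ also stands for the cylinder it
defines. We write $\sigma\sim_\Lambda\omega$ if $\sigma$ and $\omega$ agree off $\Lambda$. Finally,
$V_l=[l,\infty)$ for $l\in\Z$, $V_{-\infty}=\Z$, and $\Omega^{l,\omega}$ is the set of configurations that
agree with $\omega$ off $V_l$.

\begin{defi}
A \textbf{specification} is a family $\gamma=(\gamma_\Lambda)_{\Lambda\in\Sf}$ of probability kernels such that
$\gamma_\Lambda(\,\cdot\mid\omega)$ is carried by the $\sim_\Lambda$-class of $\omega$ and depends only on that
class, and $\gamma_\Delta\gamma_\Lambda=\gamma_\Delta$ for $\Lambda\subset\Delta$. It is \textbf{continuous} if
all the functions $\gamma_\Lambda(x\mid\cdot\,)$, $x\in\A^\Lambda$, are continuous. It is \textbf{non-null} if
$\gamma_\Lambda(\omega):=\gamma_\Lambda(\omega_\Lambda\mid\omega)$ is always positive.

We denote by $\G^{l,\omega}(\gamma)$ the set of probability measures $\nu$ on $\Omega^{l,\omega}$ with
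$\nu\gamma_\Lambda=\nu$ for all finite $\Lambda\subset V_l$. For $l=-\infty$ this is the set $\G(\gamma)$ of
Gibbs measures.
\end{defi}

\begin{defi}
A \textbf{LIS} is a family $f=(f_\Lambda)$, indexed by finite intervals, in which $f_\Lambda(\,\cdot\mid\omega)$
is a probability measure on $\F_{\le m_\Lambda}$ that depends measurably on $\omega_{<l_\Lambda}$ alone and
leaves this past unchanged, and $f_\Delta f_\Lambda=f_\Delta$ on $\F_{\le m_\Lambda}$ for
$\Lambda\subset\Delta$. Continuity and non-nullness are defined as above, and
$f_k(\omega):=f_{\{k\}}(\omega_k\mid\omega)$. The set $\G(f)$ of \textbf{chains} consists of the probability
measures $\mu$ with $\mu f_\Lambda=\mu$ on $\F_{\le m_\Lambda}$ for all $\Lambda$.
\end{defi}

Let $\Pi$ and $\Theta$ be the sets of continuous non-null specifications and LIS, respectively. Two conditions
on the grammar will appear.
\begin{itemize}
\item[(M)] Each $\Lambda\in\Sf$ is contained in some $\Lambda'\in\Sf$ such that
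$\xi_\Lambda\omega_{\Lambda^c}\in\Omega$ whenever $\xi$ and $\omega$ agree on $\Lambda'\setminus\Lambda$. We put
$n_\Lambda=m_{\Lambda'}$.
\item[(D)] For all $l\in\Z\cup\{-\infty\}$ and all $\omega$, the points of $\Omega^{l,\omega}$ that differ from
$\omega$ at finitely many sites are dense in $\Omega^{l,\omega}$.
\end{itemize}
Both hold for $\A^\Z$ and for every topologically mixing subshift of finite type. Condition (M) is the
topological Markov property (Barbieri et al., 2021), and gluing conditions like (D) go back to Ruelle (1978).

\emph{We assume} (M) \emph{throughout.} Nothing is lost, since $\Pi$ is empty otherwise. Indeed, for
$\gamma\in\Pi$ the function $\gamma_\Lambda(x\mid\cdot\,)$ is uniformly continuous in $\omega_{\Lambda^c}$, and
its nonzero values are at least $\min\gamma_\Lambda>0$. Hence finitely many sites outside $\Lambda$ decide
whether it is positive, that is, whether $x\,\omega_{\Lambda^c}\in\Omega$. Condition (D) is assumed only where
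it is mentioned.

\section{Preliminary results}

We first rewrite a LIS as a system of kernels on half-lines.

\begin{lemm}\label{half}
The formula $f_{[l,n]}=P_l|_{\F_{\le n}}$ is a bijection between LIS and families $(P_l)_{l\in\Z}$ of
probability kernels on $\F$ such that $P_l(\,\cdot\mid\omega)$ is carried by $\Omega^{l,\omega}$ and depends
only on $\omega_{<l}$, and $P_lP_k=P_l$ for $l\le k$. Moreover,
\begin{equation}\label{prod}
P_l(\omega_{[l,n]}\mid\omega)=\prod_{k=l}^n f_k(\omega),\qquad
\G(f)=\{\mu:\mu P_l=\mu\text{ for all }l\}.
\end{equation}
\end{lemm}

\begin{proof}
If $l\le n\le n'$ and $h$ is bounded and $\F_{\le n}$-measurable, then
$f_{[l,n']}h=f_{[l,n']}f_{[l,n]}h=f_{[l,n]}h$, because $f_{[l,n]}h$ depends only on the sites before $l$.
Kolmogorov's theorem therefore defines $P_l(\,\cdot\mid\omega)$, which lives on $\Omega$ since $\Omega$ is
closed. The product formula follows from $P_l=P_lP_n$ by induction on $n$. The other assertions, and the
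converse, restate the definitions on local functions.
\end{proof}

In particular, the only chain on $V_l$ with frozen past $\omega_{<l}$ is $P_l(\,\cdot\mid\omega)$. The
hereditary uniqueness condition of FM for a LIS, which asks for uniqueness on $\Z$ and on these half-lines,
thus reduces to $|\G(f)|=1$.

For non-null kernels, the equation $\gamma_\Delta\gamma_\Lambda=\gamma_\Delta$ says that the functions
$\gamma_\Delta$ and $\gamma_\Lambda$ are proportional on each $\sim_\Lambda$-class. In other words, it says that
\begin{equation}\label{ratio}
W(\sigma,\omega)=\gamma_\Lambda(\sigma)/\gamma_\Lambda(\omega),\qquad\sigma\sim_\Lambda\omega,
\end{equation}
does not depend on the choice of $\Lambda$.

\begin{lemm}\label{supp}
Let $f\in\Theta$, $\gamma\in\Pi$ and $l\in\Z\cup\{-\infty\}$.
\begin{itemize}
\item[\rm(a)] Each equation $\nu\gamma_\Lambda=\nu$ or $\nu P_k=\nu$ is preserved under weak limits. The sets
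$\G(f)$ and $\G^{l,\omega}(\gamma)$ are nonempty.
\item[\rm(b)] Under {\rm(D)}, every $\nu\in\G^{l,\omega}(\gamma)$ charges every cylinder that meets
$\Omega^{l,\omega}$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) The functions $\gamma_\Lambda h$ and $P_kh$ are continuous for local $h$. For existence, take limit points
of $P_{-n}(\,\cdot\mid\omega)$ and of $\gamma_{V_l\cap[-n,n]}(\,\cdot\mid\omega)$.

(b) Let $A$ be such a cylinder. By (D), every $\xi\in\Omega^{l,\omega}$ has $\gamma_\Lambda(A\mid\xi)>0$ for
some finite $\Lambda\subset V_l$. If $\nu(A)=0$, each of these countably many functions of $\xi$ would vanish
$\nu$-almost everywhere, which is impossible.
\end{proof}

\section{Main results}

For $f\in\Theta$, $\gamma\in\Pi$, $\Lambda\in\Sf$ and $k\ge m_\Lambda$, define the finite quantities
\[
v_\Lambda(k)=\sup_{\sigma\sim_\Lambda\omega}\log\frac{f_k(\sigma)}{f_k(\omega)},\qquad
u_\Lambda(k)=\sup_{\sigma_{\le k}=\omega_{\le k}}\log\frac{\gamma_\Lambda(\sigma)}{\gamma_\Lambda(\omega)}.
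\]

\begin{defi}\label{gf}
The LIS $f$ has a \textbf{good future} (GF) if $\sum_k v_\Lambda(k)<\infty$ for every $\Lambda$. It has an
\textbf{exponentially good future} (EGF) if there is $a>1$ such that $v_\Lambda(k)=O(a^{-k})$ for every
$\Lambda$, with a constant that may depend on $\Lambda$. The specification $\gamma$ has an EGF if the same
holds for $u_\Lambda$. Following FM, we put
\begin{align*}
\Theta_1&=\{f\in\Theta: f\text{ has a GF}\}, & \Pi_1&=\{\gamma\in\Pi:|\G(\gamma)|=1\},\\
\Theta_2&=\{f\in\Theta:|\G(f)|=1\}, &
\Pi_2&=\{\gamma\in\Pi:|\G^{l,\omega}(\gamma)|=1\ \ \forall\, l\in\Z,\ \omega\in\Omega\},\\
\Theta_3&=\{f\in\Theta: f\text{ has an EGF}\}, & \Pi_3&=\{\gamma\in\Pi:\gamma\text{ has an EGF}\}.
\end{align*}
\end{defi}

For $f\in\Theta$, $\Lambda\in\Sf$, $l=l_\Lambda$, $n\ge m_\Lambda$ and $x\in\A^\Lambda$, let
\[
F_{\Lambda,n}(x\mid\omega)=
\frac{f_{[l,n]}(x\,\omega_{[l,n]\setminus\Lambda}\mid\omega)}{f_{[l,n]}(\omega_{[l,n]\setminus\Lambda}\mid\omega)},
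\qquad F_{\Lambda,n}(\omega)=F_{\Lambda,n}(\omega_\Lambda\mid\omega).
\]
These functions are continuous and depend only on $\omega_{\le n}$. We write $b(f)=\gamma$ if $\gamma\in\Pi$ and
\begin{equation}\label{defb}
\gamma_\Lambda(x\mid\omega)=\lim_{n\to\infty}F_{\Lambda,n}(x\mid\omega)\qquad\text{for all }\Lambda,x,\omega.
\end{equation}

\begin{theo}[LIS $\rightsquigarrow$ specification]\label{thb}
Let $f\in\Theta_1$.
\begin{itemize}
\item[\rm1)] The limit \eqref{defb} exists, uniformly in $\omega$, and defines a specification
$\gamma=b(f)\in\Pi$.
\item[\rm2)]
\begin{itemize}
\item[\rm(a)] $\G(f)\subset\G(\gamma)$, and $P_l(\,\cdot\mid\omega)\in\G^{l,\omega}(\gamma)$ for all $l\in\Z$
and all $\omega$.
\item[\rm(b)] If $\gamma\in\Pi_1$, then $\G(f)=\G(\gamma)$ consists of one measure.
\item[\rm(c)] Under {\rm(D)}, $b$ is one-to-one on $\Theta_1\cap b^{-1}(\Pi_1)$.
\end{itemize}
\end{itemize}
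\end{theo}

In the other direction, we write $c(\gamma)=f$ if $f$ is a LIS and
\begin{equation}\label{defc}
f_{[l,m]}(x\mid\omega)=\lim_{n\to\infty}\gamma_{[l,n]}(x\mid\omega)\qquad
\text{for all }l\le m,\ x\in\A^{[l,m]},\ \omega\in\Omega.
\end{equation}

\begin{theo}[specification $\rightsquigarrow$ LIS]\label{thc}
Let $\gamma\in\Pi_2$.
\begin{itemize}
\item[\rm1)] The limit \eqref{defc} exists, depends on $\omega$ only through $\omega_{<l}$, and defines a
continuous LIS $f=c(\gamma)$. Under {\rm(D)}, $f\in\Theta$.
\item[\rm2)]
\begin{itemize}
\item[\rm(a)] $\G(f)=\G(\gamma)$. In particular, if $\gamma\in\Pi_1$ this set consists of one measure, and then
$f\in\Theta_2$ under {\rm(D)}.
\item[\rm(b)] Under {\rm(D)}, $c$ is one-to-one on $\Pi_2$.
\end{itemize}
\end{itemize}
\end{theo}

\begin{theo}[continuity rates]\label{thr}
If $f\in\Theta$, $b(f)=\gamma$ and $n\ge n_\Lambda$, then
\[
v_\Lambda(n+1)\le 2u_\Lambda(n).
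\]
If also $f\in\Theta_1$, then $u_\Lambda(n)\le 2\sum_{k>n}v_\Lambda(k)$.
\end{theo}

\begin{theo}[LIS $\leftrightsquigarrow$ specification]\label{thi}
\mbox{}
\begin{itemize}
\item[\rm(a)] If $\gamma\in\Pi_2$ and $c(\gamma)$ is non-null, for instance if $c(\gamma)\in\Theta_1$, then
$b(c(\gamma))=\gamma$.
\item[\rm(b)] If $f\in\Theta$ and $b(f)$ exists and belongs to $\Pi_2$, then $c(b(f))=f$.
\item[\rm(c)] Under {\rm(D)}, $b$ and $c$ are inverse bijections between $\Theta_3\cap b^{-1}(\Pi_2)$ and
$\Pi_3\cap\Pi_2$.
\item[\rm(d)] If $\Omega$ is $\A^\Z$, or any topologically mixing subshift of finite type, then $b$ and $c$ are
inverse bijections between the stationary elements of $\Theta_3$ and those of $\Pi_3$. The latter all belong to
$\Pi_1$.
\end{itemize}
In each case the LIS and the specification have the same consistent measures. There is exactly one if the
specification belongs to $\Pi_1$.
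\end{theo}

\begin{rema}\label{diff}
Theorems \ref{thb}, \ref{thc} and \ref{thi} are Theorems 4.12, 4.16 and 4.19 of FM, with five corrections. The
first two have no effect when $\Omega=\A^\Z$.
\begin{itemize}
\item[(i)] FM define GF and EGF by changing one letter at a time. They then bound the effect of changing a
block by interpolation, which may leave $\Omega$. We state the hypotheses for blocks. Without grammar the
definitions are equivalent (Lemma \ref{equiv}). With a grammar, theirs does not make \eqref{defb} converge
(Example \ref{exblock}).
\item[(ii)] FM do not assume (D). Every conclusion that we state under (D) can fail without it (Examples
\ref{exnull} and \ref{exinj}).
\item[(iii)] FM assert $|\G(\gamma)|=1$ for $\gamma\in\Pi_2$, and their proof takes this as a hypothesis. It
does not follow from half-line uniqueness (Example \ref{exising}). Their statement is the case
$\gamma\in\Pi_1\cap\Pi_2$ of ours.
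\item[(iv)] FM assert a bijection between all of $\Theta_3$ and all of $\Pi_3$. This presupposes
$\Pi_3\subset\Pi_2$, which is false (Example \ref{exising}). Part (c) gives the bijection wherever $c$ is
defined, and part (d) removes that restriction for stationary systems.
\item[(v)] FM state Theorem \ref{thb}, 2)(a) also for intervals bounded on the right. This fails for the
interval $\{0\}$ and a Markov chain with dependent letters, since $\gamma_{\{0\}}(\,\cdot\mid\omega)$ depends on
$\omega_1$ and $f_{\{0\}}(\,\cdot\mid\omega)$ does not.
\end{itemize}
\end{rema}

\section{Proofs}

Call $f$ and $\gamma$ \emph{paired} if they satisfy \eqref{pair}, that is, if
$P_l(\,\cdot\mid\omega)\in\G^{l,\omega}(\gamma)$ for all $l\in\Z$ and all $\omega$. In that case
\begin{equation}\label{incl}
\G(f)\subset\G(\gamma),
\end{equation}
because a chain $\mu$ satisfies $\mu\gamma_\Lambda=\mu P_l\gamma_\Lambda=\mu P_l=\mu$ with $l=l_\Lambda$. The
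next two propositions solve \eqref{pair} for each of its two unknowns.

\begin{prop}\label{pb}
A LIS $f\in\Theta$ and a specification $\gamma\in\Pi$ are paired if and only if $b(f)=\gamma$. In that case,
for $n\ge n_\Lambda$, $F_{\Lambda,n}(\omega)$ is an average of values $\gamma_\Lambda(\eta)$ with
$\eta_{\le n}=\omega_{\le n}$.
\end{prop}

\begin{proof}
Fix $\Lambda$ and $\omega$, and put $l=l_\Lambda$ and $P=P_l(\,\cdot\mid\omega)$. On $\Omega^{l,\omega}$, the
function $F_{\Lambda,n}(x\mid\cdot\,)$ is the conditional $P$-probability of $x$ given the letters in
$[l,n]\setminus\Lambda$.

Suppose $P\gamma_\Lambda=P$, and let $B_n$ be the cylinder $\omega_{[l,n]\setminus\Lambda}$. Then $P(B_n)>0$ and
\begin{equation}\label{avg}
F_{\Lambda,n}(x\mid\omega)=\frac1{P(B_n)}\int_{B_n}\gamma_\Lambda(x\mid\xi)\,P(d\xi).
\end{equation}
For $n\ge n_\Lambda$, condition (M) lets us replace $\xi$ in the integrand by
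$\eta=\omega_\Lambda\xi_{\Lambda^c}$, which agrees with $\omega$ up to site $n$. This proves the last assertion,
and \eqref{defb} follows from the continuity of $\gamma_\Lambda(x\mid\cdot\,)$.

Conversely, suppose \eqref{defb}, and let $B$ be a cylinder based in $V_l\setminus\Lambda$. For large $n$ we have
$P(x\cap B)=\int_BF_{\Lambda,n}(x\mid\xi)\,P(d\xi)$. By dominated convergence,
$P(x\cap B)=\int_B\gamma_\Lambda(x\mid\xi)\,P(d\xi)$, so $P\gamma_\Lambda=P$. For $k<l$ it follows that
$P_k\gamma_\Lambda=P_kP_l\gamma_\Lambda=P_k$.
\end{proof}

\begin{prop}\label{pc}
Each $\gamma\in\Pi_2$ is paired with exactly one LIS $f$. This LIS is continuous, $c(\gamma)=f$, and
$\G(f)=\G(\gamma)$.
\end{prop}

\begin{proof}
The only possible choice for $P_l(\,\cdot\mid\omega)$ is the unique element of $\G^{l,\omega}(\gamma)$. Let
$\omega^n\to\omega$. By Lemma \ref{supp}(a), all limit points of the sequences
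$\gamma_{[l,n]}(\,\cdot\mid\omega)$ and $P_l(\,\cdot\mid\omega^n)$ lie in $\G^{l,\omega}(\gamma)$. Both
sequences therefore converge to $P_l(\,\cdot\mid\omega)$. This gives \eqref{defc} and continuity.

If a measure $\nu$ satisfies $\nu\gamma_{[k,n]}=\nu$ for all $n\ge k$, dominated convergence on local functions
now gives $\nu P_k=\nu$. Taking $\nu=P_l(\,\cdot\mid\omega)$ with $l\le k$ shows that $P_lP_k=P_l$, so $(P_l)$
is a LIS by Lemma \ref{half}. Taking $\nu\in\G(\gamma)$ shows that $\G(\gamma)\subset\G(f)$. The reverse
inclusion is \eqref{incl}.
\end{proof}

\subsection{LIS $\rightsquigarrow$ specification}

For $f\in\Theta$ and configurations $\sigma,\omega$ that differ at finitely many sites, put
\begin{equation}\label{Wn}
W_n(\sigma,\omega)=\prod_{k\le n}\frac{f_k(\sigma)}{f_k(\omega)}.
\end{equation}
The factors to the left of the first difference equal $1$. Let $n\ge n_\Lambda$. By (M),
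$F_{\Lambda,n}(x\mid\omega)$ vanishes unless $x\,\omega_{\Lambda^c}\in\Omega$. So \eqref{prod} gives
\begin{equation}\label{FW}
\frac{F_{\Lambda,n}(\sigma)}{F_{\Lambda,n}(\omega)}=W_n(\sigma,\omega)\quad\text{for }\sigma\sim_\Lambda\omega,
\qquad\frac1{F_{\Lambda,n}(\omega)}=\sum_{\sigma\sim_\Lambda\omega}W_n(\sigma,\omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thb}]
1) By GF, $W=\lim_nW_n$ exists in $(0,\infty)$, and $W(\sigma,\xi)W(\xi,\omega)=W(\sigma,\omega)$. Let
$\gamma_\Lambda(\,\cdot\mid\omega)$ be the probability on the $\sim_\Lambda$-class of $\omega$ with weights
proportional to $W(\,\cdot\,,\omega)$. It depends only on the class and satisfies \eqref{ratio}, so $\gamma$ is a
non-null specification. Comparing \eqref{FW} term by term with
$1/\gamma_\Lambda(\omega)=\sum_{\sigma\sim_\Lambda\omega}W(\sigma,\omega)$, we get
\begin{equation}\label{unif}
\bigl|\log F_{\Lambda,n}(\omega)-\log\gamma_\Lambda(\omega)\bigr|\le\sum_{k>n}v_\Lambda(k),\qquad n\ge n_\Lambda.
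\end{equation}
Hence \eqref{defb} holds uniformly, and $\gamma$ is continuous.

2) By Proposition \ref{pb}, $f$ and $\gamma$ are paired, which gives (a). Part (b) follows because
$\G(f)\ne\emptyset$. For (c), let $b(f)=b(f')\in\Pi_1$ have Gibbs measure $\mu$, and let $h$ be local. By (b),
$P_lh$ and $P_l'h$ are continuous versions of $\mu(h\mid\F_{<l})$. They coincide because $\mu$ has full support,
by Lemma \ref{supp}(b).
\end{proof}

\subsection{Specification $\rightsquigarrow$ LIS}

\begin{proof}[Proof of Theorem \ref{thc}]
Proposition \ref{pc} contains everything except non-nullness and injectivity. Under (D), Lemma \ref{supp}(b)
applied to $P_l(\,\cdot\mid\omega)$ shows that $f$ is non-null. Proposition \ref{pb} then recovers $\gamma$ as
$b(f)$, so $c$ is one-to-one.
\end{proof}

\subsection{LIS $\leftrightsquigarrow$ specification}

\begin{proof}[Proof of Theorem \ref{thr}]
For $\sigma\sim_\Lambda\omega$, identity \eqref{FW} gives
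\[
\frac{f_{n+1}(\sigma)}{f_{n+1}(\omega)}=
\frac{F_{\Lambda,n+1}(\sigma)}{F_{\Lambda,n}(\sigma)}\cdot\frac{F_{\Lambda,n}(\omega)}{F_{\Lambda,n+1}(\omega)}.
\]
By Proposition \ref{pb}, each fraction on the right is a quotient of two averages of $\gamma_\Lambda$ over
configurations that all agree up to site $n$. Each is therefore at most $e^{u_\Lambda(n)}$. The second
inequality follows from \eqref{unif}, since $F_{\Lambda,n}(\omega)$ depends only on $\omega_{\le n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thi}]
For $f\in\Theta$ and $\gamma\in\Pi_2$, Propositions \ref{pb} and \ref{pc} say that
\[
b(f)=\gamma\iff f\text{ and }\gamma\text{ are paired}\iff c(\gamma)=f,
\]
and that $\G(f)=\G(\gamma)$ when this holds. This proves (a), (b) and the final assertion. By Theorem \ref{thr},
$b$ maps $\Theta_3\subset\Theta_1$ into $\Pi_3$. Under (D), the same theorem and (a) show that $c$ maps
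$\Pi_3\cap\Pi_2$ into $\Theta_3$. This proves (c). Both maps commute with the shift, so (d) follows from (c) and
Proposition \ref{uniq} below.
\end{proof}

\appendix

\section{Uniqueness for stationary specifications}\label{appA}

This appendix is used only for Theorem \ref{thi}(d). The argument is classical. We build a potential by
telescoping, as in Kozlov (1974), and apply the bounded-distortion reasoning of Ruelle (1968) and Bowen (1975).

\begin{prop}\label{uniq}
On a topologically mixing subshift of finite type, every stationary $\gamma\in\Pi_3$ belongs to
$\Pi_1\cap\Pi_2$.
\end{prop}

\begin{proof}
Choose $L$ so large that $\Omega$ is defined by forbidden words of length at most $L$, and that any admissible
left half can be joined to any admissible right half across a gap of $L$ sites. Fix $\theta\in\Omega$. Let
$\omega^{(k)}\in\Omega$ equal $\theta$ on $(-\infty,k-L)$ and $\omega$ on $[k,\infty)$, with the gap filled by a
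rule that depends only on $k$ and $\omega_{[k,k+L]}$. Then $\omega^{(k)}\sim_{[k-L,k]}\omega^{(k+1)}$, and with
$W$ as in \eqref{ratio} we put
\[
\phi_k(\omega)=\log W\bigl(\omega^{(k)},\omega^{(k+1)}\bigr).
\]
By stationarity the $\phi_k$ are uniformly bounded, and
$|\phi_k(\sigma)-\phi_k(\omega)|\le2u_{[-L,0]}(n)$ if $\sigma=\omega$ on $[k,k+n]$ with $n>L$. So there is a
summable sequence $(\varepsilon_n)_{n\ge0}$ such that $|\phi_k(\sigma)-\phi_k(\omega)|\le\varepsilon_n$ whenever
$\sigma=\omega$ on $[k,k+n)$.

If $\sigma\sim_\Delta\omega$, then $\sigma^{(k)}=\omega^{(k)}$ for $k>m_\Delta$, and telescoping gives
$\log W(\sigma^{(j)},\omega^{(j)})=\sum_{k=j}^{m_\Delta}[\phi_k(\sigma)-\phi_k(\omega)]$. As $j\to-\infty$, the
points $\sigma^{(j)},\omega^{(j)}$ eventually agree off $\Delta$, and they converge to $\sigma,\omega$. By
continuity of $\gamma_\Delta$,
\begin{equation}\label{pot}
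\log W(\sigma,\omega)=\sum_{k\le m_\Delta}\bigl[\phi_k(\sigma)-\phi_k(\omega)\bigr].
\end{equation}

Fix $l\in\Z\cup\{-\infty\}$ and $\eta$. For large $n$, let $\Lambda=V_l\cap[-n,n]$ and
$\Delta=V_l\cap[-n-L,n+L]$. Let $X$ be the set of words on $\Lambda$ that occur in $\Omega^{l,\eta}$. For
$x\in X$ choose an extension $\bar x\in\Omega$ and put $S(x)=\sum_{k\in\Lambda}\phi_k(\bar x)$. If
$\omega\in\Omega^{l,\eta}$ and $\sigma\sim_\Delta\omega$, then \eqref{pot} gives
\[
\bigl|\log W(\sigma,\omega)-S(\sigma_\Lambda)+S(\omega_\Lambda)\bigr|\le C:=2L\varepsilon_0+3\sum_i\varepsilon_i.
\]
Each $x\in X$ occurs in at least one and at most $|\A|^{2L}$ of these $\sigma$. Hence
$\gamma_\Delta(x\mid\omega)$ is within a factor $K_0=e^{2C}|\A|^{2L}$ of $e^{S(x)}/\sum_{y\in X}e^{S(y)}$.
Integrating over $\omega$ and letting $n$ grow, we obtain $\nu\le K_0^2\,\nu'$ for all
$\nu,\nu'\in\G^{l,\eta}(\gamma)$.

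Let $K\ge1$ be the least constant such that $\nu\le K\nu'$ for all such pairs. If $K>1$, then
$\nu''=(K\nu'-\nu)/(K-1)$ also belongs to $\G^{l,\eta}(\gamma)$, and $\nu\le K\nu''$ reads
$\nu\le\frac{K^2}{2K-1}\nu'$. Since $K^2/(2K-1)<K$, this contradicts minimality. So $K=1$ and $\nu=\nu'$.
\end{proof}

\section{Comparison with the original statements}\label{appB}

This appendix justifies Remark \ref{diff}. For a positive function $g$ and a site $j$, let
$s_j(g)=\sup\{\log(g(\sigma)/g(\omega)):\sigma\sim_{\{j\}}\omega\}$, and abbreviate $\gamma_{\{k\}}$ to
$\gamma_k$. Without grammar, the one-site modulus $\sup_\omega c_j^\omega(g)^{-1}\delta_j^\omega(g)$ of FM equals
$e^{s_j(g)}-1$. Their EGF asks for an $a>1$ such that $s_j(f_k)$, respectively $s_j(\gamma_k)$, is $O(a^{-k})$
for each $j$. Their GF asks for the summability in $k$ of a modulus that equals $e^{s_j(f_k)}-1$ when
$\Lambda=\{j\}$ and is at most $|\Lambda|(e^{v_\Lambda(k)}-1)$ in general.

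\begin{lemm}\label{equiv}
If $\Omega=\A^\Z$, these conditions are equivalent to those of Definition \ref{gf}.
\end{lemm}

\begin{proof}
For a LIS, $v_{\{j\}}(k)=s_j(f_k)$ and $v_\Lambda(k)\le\sum_{j\in\Lambda}s_j(f_k)$, which suffices.

For a specification, let $\sigma\sim_{\{j\}}\omega$, and let a prime denote the overwriting of a site $k\ne j$ by
a fixed letter. Then
\[
\frac{W(\sigma,\omega)}{W(\sigma',\omega')}=\frac{W(\sigma,\sigma')}{W(\omega,\omega')}
=\frac{\gamma_k(\sigma)\,\gamma_k(\omega')}{\gamma_k(\omega)\,\gamma_k(\sigma')}\in
\bigl[e^{-2s_j(\gamma_k)},e^{2s_j(\gamma_k)}\bigr].
\]
Each term of $1/\gamma_\Lambda(\omega)=\sum_{\sigma\sim_\Lambda\omega}W(\sigma,\omega)$ is a product of one-site
ratios, one for each $j\in\Lambda$. Hence $s_k(\gamma_\Lambda)\le2\sum_{j\in\Lambda}s_j(\gamma_k)$ for
$k\notin\Lambda$. Using this bound twice, and continuity to change infinitely many sites, we get for $k>j$ and
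$n\ge m_\Lambda$
\[
s_j(\gamma_k)\le2s_k(\gamma_j)\le2u_{\{j\}}(k-1),\qquad
u_\Lambda(n)\le\sum_{k>n}s_k(\gamma_\Lambda)\le2\sum_{j\in\Lambda}\sum_{k>n}s_j(\gamma_k).\qedhere
\]
\end{proof}

\begin{exam}\label{exblock}
Let $\Omega$ be the mixing subshift of sequences $\omega_k=(y_{k-1},y_k)$ with $y\in\{\pm1\}^\Z$. Put $f_k=1/2$
for $k\le0$ and $f_k=(2+y_0y_k)/4$ for $k\ge1$. No letter $\omega_j$ with $j<k$ can be changed alone within
$\omega_{\le k}$, so $f\in\Theta$ has a good future in the one-letter sense of FM. But for $n\ge2$,
\[
F_{\{0,1\},n}(\omega)=\bigl(1+3^{-y_0(y_1+\dots+y_n)}\bigr)^{-1},
\]
which has no limit when $y_k=(-1)^k$.
\end{exam}

\begin{exam}\label{exising}
On $\{\pm1\}^\Z$, let $f$ be the Markov LIS that changes sign at site $k$ with probability $p_k\in(0,1)$. Then
$f\in\Theta_3$, and $\gamma=b(f)\in\Pi_3$ is an inhomogeneous Ising chain, a well-known source of phase
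transitions (Georgii, 1988, Chapter 6).

Suppose $p_k=1/2$ for $k>0$ and $\sum_{k\le0}p_k<\infty$. For $n\ge\max(l,0)$ the kernels $\gamma_{[l,n]}$ and
$f_{[l,n]}$ give the same law on $[l,n]$, so $\gamma\in\Pi_2$. There are two chains, with
$\lim_{k\to-\infty}\omega_k$ equal to $+1$ and to $-1$, so $\gamma\notin\Pi_1$.

Suppose instead that $\sum_{k>0}p_k<\infty$. Under $P_1(\,\cdot\mid\omega)$ the letters are eventually constant,
and both final values have positive probability. Conditioning on this value gives two elements of
$\G^{1,\omega}(\gamma)$, so $\gamma\notin\Pi_2$.
\end{exam}

\begin{exam}\label{exnull}
Let $\Omega$ consist of the nondecreasing sequences of $0$'s and $1$'s that vanish on the negative sites. Give
weight $w_t>0$ to the sequence whose first $1$ is at $t$, with $\sum_tw_t=\infty$, and let $\gamma_\Lambda$
normalize the weights on each class. The zero sequence $\mathbf0$ is alone in its class. Then $\gamma\in\Pi_3$.
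Every element of $\G^{l,\mathbf0}(\gamma)$ gives the nonzero sequences masses proportional to $w_t$, so it equals
$\delta_{\mathbf0}$. A past containing a $1$ has only one continuation. Thus $\gamma\in\Pi_1\cap\Pi_2$, but
$c(\gamma)$ gives probability zero to the admissible step from $0$ to $1$ and does not depend on $w$.
\end{exam}

\begin{exam}\label{exinj}
For $t\ge1$ and $s=\pm1$, let $\omega^{t,s}$ equal $1$ on $(-\infty,-t]$, $0$ on $(-t,t)$ and $s$ on
$[t,\infty)$. Let $\Omega$ consist of these sequences and $\mathbf0$; it satisfies (M). Define a LIS as follows.
At each negative site, a run of $1$'s continues with probability $1/2$. At site $t$, the sign $s=+1$ is chosen
with probability $q\in(0,1)$. All other steps are forced. This LIS belongs to $\Theta_1$, because the
transitions are local and $v_\Lambda(k)=0$ for $k>m_\Lambda+1$. Distinct sequences that differ at finitely many
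sites have the same $s$, so $W$ and $b(f)$ do not depend on $q$. Since $W(\omega^{t+1,s},\omega^{t,s})\ge1$ for
all $t$, the only Gibbs measure is $\delta_{\mathbf0}$. Hence $b$ is not one-to-one on
$\Theta_1\cap b^{-1}(\Pi_1)$.
\end{exam}

\end{document}
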